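\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\RRr}{{\mathscr R}}
\newcommand{\fch}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet problem for semilinear equations]{Dirichlet problem for semilinear equations with Dirichlet operators: a proof without backward equations}
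\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klimsiak and Rozkosz on the unique solvability of the semilinear Dirichlet problem with smooth measure data and irregular boundary data. Truncated problems are solved by convex minimization. One elementary inequality for potentials then gives both the comparison principle and the passage to the limit. No backward stochastic differential equations or stochastic calculus are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $(\EE,\mathfrak D(\EE))$ be a regular, symmetric and transient Dirichlet form on $L^2(E;m)$, where $E$ is a locally compact separable metric space and $m$ is a Radon measure of full support. Denote by $L$ its generator and by $(X,\BP_x)$ its Hunt process. Given an open set $D\subset E$, Borel functions $f:E\times\BR\to\BR$, $g:E\to\BR$ and a measure $\mu$ on $D$, we consider the problem
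\begin{equation}\label{eq.prob}
-Lu=f(\cdot,u)+\mu\quad\text{in }D,\qquad u=g\quad\text{on }\partial_\chi D,\qquad \hat W_D(u)=0\quad\text{on }\partial D.
\end{equation}
This is the notation of Klimsiak and Rozkosz \cite{KR}: $\partial_\chi D$ stands for the harmonic boundary and $\hat W_D$ for the boundary trace. The meaning of \eqref{eq.prob} is fixed by Definition \ref{def.sol} below.

Let $\tau_V=\inf\{t>0:X_t\notin V\}$ and let $A^\nu$ be the additive functional of a smooth measure $\nu$. The Poisson and Green operators of $V$ are
\[
P_Vg(x)=\BE_xg(X_{\tau_V}),\qquad R^V\nu(x)=\BE_xA^\nu_{\tau_V}.
\]
We write $\nu\in\RRr(D)$ if $|\nu|$ is smooth on $D$ and $R^D|\nu|$ is finite quasi everywhere (q.e.). A Borel function $b$ is {\em quasi integrable} if $\int_0^{\tau_D}|b(X_t)|\,dt<\infty$ $\BP_x$-a.s.\ for q.e.\ $x\in D$. The hypotheses are those of \cite{KR}.
\begin{enumerate}
\item[(H1)] For every $x\in D$, the function $f(x,\cdot)$ is continuous and nonincreasing.
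\item[(H2)] For every $y\in\BR$, the function $f(\cdot,y)$ is quasi integrable, and $f(\cdot,0)\cdot m\in\RRr(D)$.
\item[(H3)] $P_D|g|<\infty$ $m$-a.e.
\item[(H4)] $\mu\in\RRr(D)$.
\end{enumerate}

\subsection{Definition of a solution}
Let $F$ be the extended Dirichlet space and $F^*$ its dual. As in \cite{KR}, a function said to belong to $F$ is understood to be quasi continuous. For $V$ in the class $\OO_q$ of nearly Borel quasi open sets we put
\[
F(V)=\{\eta\in F:\eta=0\text{ q.e.\ on }V^c\},\qquad \Pi_Vu=u-P_Vu.
\]
A {\em $D$-total family} is an increasing sequence $(V_n)\subset\OO_q$ of subsets of $D$ which covers $D$ up to a set of capacity zero. The excessive functions of the process killed at $\tau_D$ form the cone $\mathbb W(D)$.

\begin{definition}[{\cite[Definition 3.2]{KR}}]\label{def.sol}
A Borel function $u$ on $E$ is a {\em (projective variational) solution} of \eqref{eq.prob} if it has the following three properties.
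\begin{enumerate}
\item[(a)] $\int_D|f(\cdot,u)|\rho\,dm<\infty$ for some strictly positive $\rho\in\mathbb W(D)$. Moreover, every member $V$ of some $D$-total family satisfies: $P_V|u|<\infty$ $m$-a.e., $\Pi_Vu\in F$, the measures $\fch_V|f(\cdot,u)|\cdot m$ and $\fch_V\cdot|\mu|$ belong to $F^*$, and
\[
\EE(\Pi_Vu,\eta)=\int_Vf(\cdot,u)\eta\,dm+\int_V\eta\,d\mu,\qquad \eta\in F(V).
\]
\item[(b)] $u=g$ a.e.\ with respect to the measure $\int_DP_D(x,\cdot)\,m(dx)$ on $D^c$. This is written as $u=g$ on $\partial_\chi D$.
\item[(c)] $P_{V_n}u\to P_Dg$ q.e.\ in $D$ for every $D$-total family $(V_n)$ as in (a).
\end{enumerate}
\end{definition}

\subsection{Brief description of the result and the proof}
Our purpose is to give a simpler proof of the main result of \cite{KR} (Theorems 4 and 3.15 there).

\medskip
\noindent\textbf{Theorem 1} (cf.\ Theorem \ref{th.main}). {\em Under {\rm(H1)--(H4)} problem \eqref{eq.prob} has a unique solution.}
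\medskip

The theorem amounts to solving the equation $u=P_Dg+R^D\mu+R^Df(\cdot,u)$. Suppose that $f(\cdot,0)=0$ and put
\[
\xi=|g(X_{\tau_D})|+A^{|\mu|}_{\tau_D},\qquad w(x)=\BE_x\xi.
\]
Approximate solutions lie between $-w$ and $w$, so their nonlinear terms are dominated by $\Phi=|f(\cdot,w)|+|f(\cdot,-w)|$. The difficulty is that $R^D\Phi$ may be identically infinite, and then Lebesgue's theorem does not apply. We use the following fact instead (Lemma \ref{lem.key}). If $b\ge0$ has a finite potential and $R^Db\le w$ on $\{b>0\}$, then for every $\varepsilon>0$,
\begin{equation}\label{eq.intro}
R^Db(x)\le\varepsilon+\BE_x\Big[\xi\Big(1-\exp\Big(-\frac1\varepsilon\int_0^{\tau_D}b(X_t)\,dt\Big)\Big)\Big].
\end{equation}
The proof needs only the Markov property and Fubini's theorem. Dropping the exponential gives the domination principle, and with it comparison, uniqueness and the a priori bounds. Keeping it shows that potentials bounded by $w$ tend to zero whenever the integrals along the paths do. It is therefore enough that $\Phi$ be integrable along almost every path, which follows from (H2).

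\subsection{Comments and related literature}
The proof in \cite{KR} starts from the existence theory of \cite{K:SPA} for backward stochastic differential equations (BSDEs) with integrable data and unbounded terminal time. It then shows, in three stages, that the solution of the BSDE has the form $u(X)$. These stages use approximations from the proofs in \cite{K:SPA}, and also the existence and comparison theorems of \cite{KR:JFA} for $g=0$, which rest on BSDEs as well. We know of no other proof in this generality. The recent paper \cite{KRS} again takes existence from \cite{K:SPA}. The proof below quotes no result on nonlinear equations, and the linear facts it uses are listed in Section \ref{sec.prel}.

Several ingredients are borrowed. The equivalence in Proposition \ref{prop.equiv}, which we prove again, the truncation of $f$ with two indices and a priori bounds of the type \eqref{eq.bounds} are found in \cite{KR}. The derivation of comparison from the domination principle follows Baalal and Hansen \cite{BaH} and Bogdan and Hansen \cite[Section 4]{BH}. The latter paper treats positive solutions on balayage spaces by means of Schauder's theorem; it relies on continuity properties of potentials which a general Dirichlet form lacks. Inequality \eqref{eq.intro} is a variant of the Garsia--Neveu lemma (see \cite[Chapter VI]{DM}), and its exponential weight is the classical one from the resolvent equation of a time-changed process. In \cite[Section 2]{KRS} the Garsia--Neveu lemma is combined with the Tanaka--Meyer formula and Vitali's theorem to prove stability of BSDEs. Our contribution is the observation that one inequality of this type can replace the whole BSDE part of the existence proof.

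\section{Dirichlet forms and Markov processes}\label{sec.prel}

\subsection{Notation and conventions}
We use the terminology of \cite{FOT}. In particular, $V$ is quasi open if there are open sets $G\supset V$ with $\mathrm{Cap}(G\setminus V)$ arbitrarily small. Functions vanish at the cemetery point $\partial$, and $X_\infty=\partial$. We abbreviate
\[
\tau=\tau_D,\qquad R=R^D.
\]
Unless stated otherwise, {\em relations between functions hold q.e.\ in $D$, and ``a.s.'' means $\BP_x$-a.s.\ for q.e.\ $x\in D$}.

A measure $\nu\ge0$ is smooth on $D$ if it is smooth for the part of $\EE$ on $D$. This means that it charges no set of capacity zero and is finite on each member of a generalized nest of compact subsets of $D$. Then $A^\nu$ is the positive continuous additive functional of the killed process with Revuz measure $\nu$, and we set $R^V\nu=0$ outside $D$. The notation extends to $\RRr(D)$ by linearity. A Borel function $b$ is identified with $b\cdot m$, so that $A^b_t=\int_0^{t\wedge\tau}b(X_s)\,ds$, and $b\in\RRr(D)$ if and only if $R|b|<\infty$.

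\subsection{Facts from linear potential theory}
The following standard results hold for every open $D$, including $D=E$.
\begin{enumerate}
\item[(S1)] A set of capacity zero is $m$-null and is a.s.\ never visited by $X$. If $O_k$ are decreasing open sets with $\mathrm{Cap}(O_k)\to0$, then their hitting times tend to infinity a.s. If $V\in\OO_q$, then $\BP_x(\tau_V=0)=1$ for q.e.\ $x\in V^c$. See \cite[Theorems 4.1.1, 4.1.3, 4.2.1, A.2.6]{FOT}.

\item[(S2)] A bounded $\rho\in\mathbb W(D)$ is quasi continuous on $D$, and $\rho(X_t)\fch_{\{t<\tau\}}$ is a right continuous supermartingale. Let $g\ge0$ be Borel and $\nu\ge0$ be smooth on $D$. If $P_Dg$ or $R\nu$ is finite $m$-a.e., then it is finite q.e.\ and quasi continuous on $D$. It then agrees q.e.\ with a real Borel function, with which we identify it. See \cite[Theorems 4.4.3, 4.6.1 and Section A.2]{FOT} and \cite[Theorem A.2.13]{CF}.

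\item[(S3)] $\int_D\varphi\,R\nu\,dm=\int_DR\varphi\,d\nu$ for Borel $\varphi\ge0$ and $\nu\ge0$ smooth on $D$. See \cite[Theorem 5.1.3]{FOT}.

\item[(S4)] If $\nu\ge0$ is smooth on $E$ and $\int_ER^E\nu\,d\nu<\infty$, then $\nu\in F^*$. If $\nu\in\RRr(D)$, $V\in\OO_q$, $V\subset D$ and $\fch_V\cdot|\nu|\in F^*$, then $R^V\nu$ is the unique $v\in F(V)$ such that $\EE(v,\eta)=\int_V\eta\,d\nu$ for all $\eta\in F(V)$. See \cite[Section 2.2, Theorem 4.3.2, Lemma 5.1.3]{FOT}.

\item[(S5)] By transience, there is a strictly positive bounded Borel function $\psi$ on $E$ such that $\psi\cdot m\in F^*$ and $R^E\psi\le1$ q.e.\ on $E$. Take the minimum of the functions given by \cite[Theorem 1.5.3]{FOT} and \cite[Corollary 1.3.6]{O}. We fix such a $\psi$.
\end{enumerate}

Suppose that $g$ satisfies (H3) and $\nu\in\RRr(D)$. With the function $w=P_Dg+R\nu$ we associate the {\em terminal variable} $\xi=g(X_\tau)+A^\nu_\tau$. For q.e.\ $x\in D$ it is $\BP_x$-integrable, $w(x)=\BE_x\xi$, and the strong Markov property gives
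\begin{equation}\label{eq.markov}
w(X_\sigma)=\BE_x(\xi\,|\,\FF_\sigma)-A^\nu_\sigma\quad\BP_x\text{-a.s.\ on }\{\sigma<\tau\}
\end{equation}
for every stopping time $\sigma$. We denote by $\CC$ the convex cone of all such functions $w$ with $g\ge0$ and $\nu\ge0$. For $w\in\CC$ we have $\xi\ge0$ and
\begin{equation}\label{eq.super}
0\le w(X_t)\le\BE_x(\xi\,|\,\FF_t)\quad\BP_x\text{-a.s.\ on }\{t<\tau\},\qquad t\ge0.
\end{equation}

\section{Dirichlet problem for semilinear equations}

\subsection{Projective variational solutions and the integral equation}
Let $h$ be a real Borel function on $D$. We say that a q.e.\ finite Borel function $u$ {\em solves} $[h,f]$ if
\[
R|f(\cdot,u)|<\infty\qquad\text{and}\qquad u=h+Rf(\cdot,u).
\]

\begin{proposition}\label{prop.equiv}
Assume {\rm(H3), (H4)} and let $h=P_Dg+R\mu$.
\begin{enumerate}
\item[\rm(i)] Every solution of \eqref{eq.prob} solves $[h,f]$.
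\item[\rm(ii)] If $u$ solves $[h,f]$ and $u=g$ on $D^c$, then $u$ is a solution of \eqref{eq.prob}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem.weight}, the first requirement in (a) is equivalent to $R|f(\cdot,u)|<\infty$. In both cases, therefore, $\nu=f(\cdot,u)\cdot m+\mu$ belongs to $\RRr(D)$. By Lemma \ref{lem.exit} and dominated convergence,
\begin{equation}\label{eq.exh}
R^{V_n}\nu\to R\nu\quad\text{for every $D$-total family }(V_n).
\end{equation}

(i) Take $(V_n)$ from (a). By (S1), $\Pi_{V_n}u=0$ q.e.\ on $V_n^c$, so $\Pi_{V_n}u\in F(V_n)$. Hence $u-P_{V_n}u=R^{V_n}\nu$ by (S4). Letting $n\to\infty$ and using (c) and \eqref{eq.exh}, we get $u=P_Dg+R\nu$.

(ii) Let $\xi$ be the terminal variable of $u=P_Dg+R\nu$, and let $V\in\OO_q$, $V\subset D$. Then
\[
u(X_{\tau_V})=\BE_x(\xi\,|\,\FF_{\tau_V})-A^\nu_{\tau_V}\quad\text{a.s.}
\]
On $\{\tau_V<\tau\}$ this is \eqref{eq.markov}, and on $\{\tau_V=\tau\}$ it holds because $u=g$ on $D^c$. The right-hand side is integrable, so
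\[
P_V|u|<\infty,\qquad \Pi_Vu=R^V\nu.
\]
By (S1), both relations also hold q.e.\ on $D^c$. Now (a) follows from (S4), with the family which Lemma \ref{lem.weight} provides for the measure $|f(\cdot,u)|\cdot m+|\mu|$. Condition (b) is clear. For any $D$-total family, \eqref{eq.exh} gives $P_{V_n}u=u-R^{V_n}\nu\to P_Dg$, which is (c).
\end{proof}

\subsection{An inequality for potentials}

\begin{lemma}\label{lem.key}
Let $w\in\CC$ have terminal variable $\xi$, and let $b\ge0$ be a Borel function with $Rb<\infty$. If $Rb\le w$ q.e.\ on $\{b>0\}$, then for q.e.\ $x\in D$ and all $\varepsilon>0$,
\begin{equation}\label{eq.key}
Rb(x)\le\varepsilon+\BE_x\big[\xi\,(1-e^{-A^b_\tau/\varepsilon})\big].
\end{equation}
In particular, $Rb\le w$ q.e.\ in $D$.
\end{lemma}

\begin{proof}
Write $A=A^b$ and $c_t=\varepsilon^{-1}b(X_t)e^{-A_t/\varepsilon}\fch_{\{t<\tau\}}$. Since $A_\tau<\infty$ a.s., differentiating $e^{-A_t/\varepsilon}$ and $(A_\tau-A_t)e^{-A_t/\varepsilon}$ in $t$ shows that
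\[
\int_0^\infty c_t\,dt=1-e^{-A_\tau/\varepsilon},\qquad
\int_0^\infty(\varepsilon+A_\tau-A_t)\,c_t\,dt=A_\tau.
\]
The variable $c_t\ge0$ is $\FF_t$-measurable, and it vanishes unless $t<\tau$ and $b(X_t)>0$. By the Markov property, the assumption and \eqref{eq.super},
\[
\BE_x[(A_\tau-A_t)c_t]=\BE_x[Rb(X_t)c_t]\le\BE_x[w(X_t)c_t]\le\BE_x[\xi c_t].
\]
Integrating in $t$ we obtain $Rb(x)=\BE_xA_\tau\le\BE_x[(\varepsilon+\xi)(1-e^{-A_\tau/\varepsilon})]$, which implies \eqref{eq.key}. The right-hand side of \eqref{eq.key} is at most $\varepsilon+w(x)$, so letting $\varepsilon\to0$ gives the last assertion.
\end{proof}

\begin{corollary}[Comparison]\label{cor.comp}
Let $f_1\le f_2$ satisfy {\rm(H1)} and let $h_2-h_1\in\CC$. If $u_i$ solves $[h_i,f_i]$, $i=1,2$, then $u_1\le u_2$.
\end{corollary}

\begin{proof}
Put $\varphi=f_1(\cdot,u_1)-f_2(\cdot,u_2)$ and $w=h_2-h_1+R\varphi^-\in\CC$. Then $u_1-u_2=R\varphi^+-w$. On $\{\varphi>0\}$ monotonicity forces $u_1<u_2$, that is, $R\varphi^+<w$. By Lemma \ref{lem.key}, $R\varphi^+\le w$ q.e.\ in $D$.
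\end{proof}

\begin{corollary}[Convergence]\label{cor.conv}
Let $w\in\CC$ and let $\Phi$ be quasi integrable. If $\varphi_n,\varphi$ are Borel functions with $\varphi_n\to\varphi$ and
\[
|\varphi_n|\le\Phi,\qquad R|\varphi_n|\le w,\qquad n\ge1,
\]
then $\varphi$ satisfies the same two bounds and $R\varphi_n\to R\varphi$.
\end{corollary}

\begin{proof}
Clearly $|\varphi|\le\Phi$, and $R|\varphi|\le w$ by Fatou's lemma. Thus $b_n=|\varphi_n-\varphi|/2$ satisfies $Rb_n\le w$. Dominated convergence along the paths gives $A^{b_n}_\tau\to0$ a.s. Since $\xi$ is integrable, \eqref{eq.key} yields $\limsup_nRb_n\le\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{th.main}
Under {\rm(H1)--(H4)} problem \eqref{eq.prob} has a solution. Any two solutions agree q.e.\ in $D$ and on $\partial_\chi D$.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop.equiv}(i), Corollary \ref{cor.comp} and (b). For existence it suffices, by Proposition \ref{prop.equiv}(ii), to solve $[P_Dg+R\mu,f]$ and to extend the solution by $g$. This equation does not change if $f$ is replaced by $f-f(\cdot,0)$ and $\mu$ by $\mu+f(\cdot,0)\cdot m$. We may therefore assume that $f(\cdot,0)=0$. Put
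\[
h=P_Dg+R\mu,\qquad w=P_D|g|+R|\mu|,\qquad f_{n,k}=(f\wedge n\psi)\vee(-k\psi),\quad n,k\ge1.
\]
The functions $w$, $w-h$ and $w+h$ belong to $\CC$. Each $f_{n,k}$ satisfies (H1) and $|f_{n,k}|\le|f|$. Moreover, $f_{n,k}$ increases with $n$ and decreases with $k$.

\smallskip
{\em Step 1. The equation $[q,f_{n,k}]$ is solvable for every real Borel function $q$.}
On the Hilbert space $(F(D),\EE)$ consider the functional
\[
J(v)=\frac12\EE(v,v)-\int_D\int_0^{v(x)}f_{n,k}(x,q(x)+s)\,ds\,m(dx).
\]
By (H1), the double integral is concave in $v$. It is also Lipschitz, because $|f_{n,k}|\le(n+k)\psi$ and $\psi\cdot m\in F^*$. Hence $J$ is convex, continuous and coercive, and it attains its minimum at some $v$. The same bound on $f_{n,k}$ allows us to differentiate under the integral sign, which gives
\[
\EE(v,\eta)=\int_Df_{n,k}(\cdot,q+v)\,\eta\,dm,\qquad\eta\in F(D).
\]
By (S4), $v=Rf_{n,k}(\cdot,q+v)$. Thus $q+v$ solves $[q,f_{n,k}]$.

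\smallskip
{\em Step 2. A priori bounds.}
Let $\underline u$, $u_{n,k}$, $\overline u$ be the solutions from Step 1 for $q=-w$, $h$, $w$, respectively. The zero function solves $[0,f_{n,k}]$, so Corollary \ref{cor.comp} places both $0$ and $u_{n,k}$ between $\underline u$ and $\overline u$. In particular $f_{n,k}(\cdot,\overline u)\le0\le f_{n,k}(\cdot,\underline u)$, and the equations for $\overline u$ and $\underline u$ read
\[
|\overline u|+R|f_{n,k}(\cdot,\overline u)|=w,\qquad |\underline u|+R|f_{n,k}(\cdot,\underline u)|=w.
\]
Since $f_{n,k}(\cdot,u_{n,k})$ lies between $f_{n,k}(\cdot,\overline u)$ and $f_{n,k}(\cdot,\underline u)$, it follows that
\begin{equation}\label{eq.bounds}
|u_{n,k}|\le w,\qquad R|f_{n,k}(\cdot,u_{n,k})|\le2w.
\end{equation}
By the first of these bounds,
\[
|f_{n,k}(\cdot,u_{n,k})|\le\Phi:=|f(\cdot,w)|+|f(\cdot,-w)|.
\]
We check that $\Phi$ is quasi integrable. Let $\xi$ be the terminal variable of $w$, and let $M$ be a right continuous version of the martingale $\BE_x(\xi\,|\,\FF_t)$. By Doob's maximal inequality, $\sup_tM_t<\infty$ a.s. If $j$ is a positive integer, then by \eqref{eq.super} and Fubini's theorem, a.s.\ on $\{\sup_tM_t\le j\}$ we have
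\[
\int_0^\tau\Phi(X_t)\,dt\le\int_0^\tau\big(|f(X_t,j)|+|f(X_t,-j)|\big)\,dt.
\]
The last integral is a.s.\ finite by (H2).

\smallskip
{\em Step 3. Passage to the limit.}
By Corollary \ref{cor.comp}, $u_{n,k}$ increases with $n$ and decreases with $k$. By \eqref{eq.bounds}, the limits $u_k=\lim_nu_{n,k}$ and $u=\lim_ku_k$ are finite. Continuity of $f(x,\cdot)$ gives
\[
f_{n,k}(\cdot,u_{n,k})\xrightarrow[n\to\infty]{}f(\cdot,u_k)\vee(-k\psi)\xrightarrow[k\to\infty]{}f(\cdot,u).
\]
By Step 2, Corollary \ref{cor.conv} applies to the first limit, with the bounds $\Phi$ and $2w$. It preserves these bounds, so it applies to the second limit too. Hence $R|f(\cdot,u)|\le2w<\infty$, and letting first $n\to\infty$ and then $k\to\infty$ in $u_{n,k}=h+Rf_{n,k}(\cdot,u_{n,k})$ yields $u=h+Rf(\cdot,u)$.
\end{proof}

\begin{remark}
In \cite[Theorem 4]{KR} the conditions on $\mu$ and $f(\cdot,0)$ are stated with weights from $\mathbb W(D)$. By Lemma \ref{lem.weight} they are equivalent to those in (H2) and (H4). Quasi integrability of $f(\cdot,y)$ is not repeated in that statement, but it is a standing assumption of \cite[Section 1.1]{KR}. Thus Theorem \ref{th.main} covers both \cite[Theorem 4]{KR} and \cite[Theorem 3.15]{KR}.
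\end{remark}

\appendix

\section{Properties of weights and total families}

The two linear lemmas used in Proposition \ref{prop.equiv} are known in substance (compare \cite[Section 2.2]{KR} and \cite[Sections 5.1, 5.5]{FOT}). We include their proofs for completeness.

\begin{lemma}\label{lem.weight}
Let $\nu\ge0$ be a Borel measure on $D$ charging no set of capacity zero. Then $\nu\in\RRr(D)$ if and only if $\int_D\rho\,d\nu<\infty$ for some strictly positive $\rho\in\mathbb W(D)$. In that case there is a $D$-total family $(V_n)$ with $\fch_{V_n}\cdot\nu\in F^*$ for all $n$.
\end{lemma}

\begin{proof}
If $\nu\in\RRr(D)$, choose a Borel function $\varphi>0$ with $\int_D\varphi\,R\nu\,dm<\infty$. By (S3), the strictly positive excessive function $\rho=R\varphi$ is $\nu$-integrable.

Conversely, let $\rho$ be given. Replacing it by $\rho\wedge1$, we may assume that it is bounded. Being quasi continuous and strictly positive, $\rho$ is bounded away from zero on each member of a generalized nest of compact subsets of $D$. Hence $\nu$ is smooth on $D$. Let $\sigma_n$ be the entry time of $X$ into $B_n=\{\rho>1/n\}$. The strong Markov property, the bound $R\psi\le1$ and the maximal inequality for the supermartingale in (S2) give
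\[
R(\psi\fch_{B_n})(x)\le\BP_x(\sigma_n<\tau)\le n\rho(x).
\]
By (S3), $\int_{B_n}\psi\,R\nu\,dm\le n\int_D\rho\,d\nu<\infty$. Thus $R\nu$ is finite $m$-a.e., and hence q.e.

To prove the last assertion, note that $\gamma=\rho\cdot\nu$ is finite and therefore smooth on $E$. Put $v=R^E\gamma$. By (S3) and (S5), $\int_E\psi v\,dm\le\gamma(D)$, so $v$ is q.e.\ finite and quasi continuous by (S2). With Borel versions of $\rho$ and $v$, the sets $V_n=\{x\in D:\rho(x)>1/n,\ v(x)<n\}$ form a $D$-total family. Since $\fch_{V_n}\cdot\nu\le n\gamma$,
\[
\int_{V_n}R^E(\fch_{V_n}\cdot\nu)\,d\nu\le n^2\int_{V_n}v\,d\gamma\le n^3\gamma(D)<\infty.
\]
By (S4), $\fch_{V_n}\cdot\nu\in F^*$.
\end{proof}

\begin{lemma}\label{lem.exit}
If $(V_n)$ is a $D$-total family, then $\tau_{V_n}\uparrow\tau$ a.s.
\end{lemma}

\begin{proof}
Let $T=\lim_n\tau_{V_n}\le\tau$. The following holds for almost every path with $T<\tau$. By quasi-left continuity, $X_{\tau_{V_n}}\to X_T\in D$. By (S1), $X_T\in V_j$ for some $j$. Since $V_j$ is quasi open, (S1) also gives an open set $G\supset V_j$ such that the path avoids $G\setminus V_j$ during $[0,T+1]$. Right continuity then implies that $X_{\tau_{V_n}}\notin G$ for $n\ge j$. Hence $X_T\notin G$, a contradiction.
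\end{proof}

\end{document}
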